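\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbb U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Harmonic mappings and exterior disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C62, 31A05}

\keywords{Harmonic mappings, Quasiconformal mappings, Co-Lipschitz
mappings, Harnack inequality}

\begin{abstract}
We give a short proof of Kalaj's theorem that a quasiconformal
harmonic mapping $f$ of the unit disk onto a Jordan domain with
$C^{1,1}$ boundary is co-Lipschitz. The proof takes place entirely
inside the disk and yields an explicit constant. It applies two
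elementary arguments to the function $|f-p|^2$, first with $p$ outside
the image and then with $p$ inside it.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Write $D(p,r)=\{w\in\mathbb C:|w-p|<r\}$ and $\U=D(0,1)$. A
complex-valued function $f$ is \emph{harmonic} if $\Delta f=0$, that
is, if $f_z$ is holomorphic. The largest and the smallest stretching
of its differential $\nabla f$ are
\[
\Lambda=|f_z|+|f_{\bar z}|,\qquad
\lambda=\bigl||f_z|-|f_{\bar z}|\bigr|.
\]
A harmonic homeomorphism $f$ between plane domains is
\emph{$K$-quasiconformal}, $K\ge1$, if $|f_{\bar z}|\le k|f_z|$, where
$k=(K-1)/(K+1)$. In that case
\begin{equation}\label{qc}
\Lambda\le(1+k)|f_z|\le K\lambda .
\end{equation}
Lewy's theorem \cite{Le} says that the Jacobian of an injective
harmonic mapping of a plane domain never vanishes. So $f$ is a
diffeomorphism, $f_z$ has no zeros, and $\log|f_z|$ is harmonic. We
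call $f$ \emph{co-Lipschitz} if $f^{-1}$ is Lipschitz.

The study of quasiconformal harmonic mappings goes back to Martio
\cite{Ma}, and Pavlovi\'c \cite{Pa} showed that those which map $\U$
onto itself are bi-Lipschitz. For other image domains one imposes
smoothness. A Jordan curve is of class $C^{n,\alpha}$, $0<\alpha\le1$,
if the $n$-th derivative of its periodic arc-length parametrization is
$\alpha$-H\"older continuous. Kalaj obtained the following.

\begin{proposition}[\cite{K08,K09}]\label{old}
Let $f$ be a quasiconformal harmonic mapping of a $C^{1,\alpha}$
Jordan domain onto a Jordan domain $\Omega$. If
$\partial\Omega\in C^{1,\alpha}$, then $f$ is Lipschitz. If
$\partial\Omega\in C^{2,\alpha}$, then $f$ is also co-Lipschitz.
\end{proposition}

In \cite[Theorem~1.4]{K11} he lowered $C^{2,\alpha}$ to $C^{1,1}$, and
this is the theorem we reprove. His argument computes the Hessian of
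the distance function, applies a Hopf lemma made uniform by a normal
family argument, and passes from the boundary to the interior through
approximating subdomains and their conformal maps. Later Bo\v zin and
Mateljevi\'c \cite{BM} treated $C^{1,\alpha}$ images. They use the
Gehring--Osgood inequality and Kellogg's theorem to reduce the problem
to a locally convex one. Dini-smooth domains, also in higher
dimensions, are treated by Kalaj and Zhong \cite[Appendix~C]{KZ}.

The proof below needs no boundary values of $f$, no smooth or
regularized distance function, no Hopf lemma, no conformal mapping and
no normal family. Quasiconformality enters only through the pointwise
inequality \eqref{qc}. Apart from Lewy's theorem, we use calculus and
the Poisson integral.

\begin{theorem}[The main theorem]\label{main}
Let $\Omega$ be a Jordan domain with $C^{1,1}$ boundary, let $f$ be a
$K$-quasiconformal harmonic mapping of $\U$ onto $\Omega$, and put
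$a=f(0)$. There is a constant $c=c(K,\Omega,a)\ge1$ such that
\begin{equation}\label{colip}
|z_1-z_2|\le c\,|f(z_1)-f(z_2)|,\qquad z_1,z_2\in\U .
\end{equation}
Moreover, if every point of $\partial\Omega$ lies on the boundary of a
disk of radius $\rho$ disjoint from $\Omega$, then
\begin{equation}\label{explicit}
\lambda(z)\ge m:=
\frac{\rho\,\dist(a,\partial\Omega)}{4K^3(\rho+\diam\Omega)},
\qquad z\in\U .
\end{equation}
\end{theorem}

\begin{corollary}
A quasiconformal harmonic mapping $f$ of a $C^{1,\alpha}$ Jordan
domain $\Omega_1$ onto a $C^{1,1}$ Jordan domain is bi-Lipschitz.
\end{corollary}

\begin{proof}
A conformal map $\eta$ of $\U$ onto $\Omega_1$ is bi-Lipschitz by
Kellogg's theorem \cite[Section~3.3]{Po}. Theorem~\ref{main} applies to
$f\circ\eta$, so $f$ is co-Lipschitz. It is Lipschitz by the first part
of Proposition~\ref{old}.
\end{proof}

The passage to multiply connected domains in \cite[Corollary~1.5]{K11}
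does not depend on how Theorem~\ref{main} is proved, and we do not
repeat it.

Our plan is the one known for \emph{convex} images, due to
Mateljevi\'c (see \cite{Mt}) and used by Astala and Manojlovi\'c
\cite{AM}; it also underlies \cite{BM}. One applies Harnack's
inequality to the distance from $f$ to a supporting line, and then a
Koebe-type estimate. Our main observation, Lemma~\ref{harnack}, is that
the distance from $f$ to an omitted \emph{disk} still obeys Harnack's
inequality on all of $\U$, because it is subharmonic and comparable to
a superharmonic function. The superharmonic function is the classical
exterior sphere barrier. The subharmonicity of powers of $|f|$ was
studied by Kalaj and Manojlovi\'c \cite{KM}, and a barrier composed
with $f$ is already the key device of \cite{K09,K11}. The Koebe-type
estimate, Lemma~\ref{koebe}, is known up to its constant: it follows
from the Heinz--Hall inequality \cite{Mt}, or from the Astala--Gehring
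theorem \cite{Mn}. We prove it directly, by the maximum point method of
Ahlfors \cite{Ah} and Yau \cite{Ya}.

\section{Auxiliary results}

Let $f$ be harmonic, let $p\in\mathbb C$, and put $s=|f-p|^2$. Then
$\nabla s=2(\nabla f)^T(f-p)$, and $\Delta s$ is twice the sum of the
squares of the entries of $\nabla f$. Since $\Lambda$ and $\lambda$ are
the singular values of $\nabla f$,
\begin{equation}\label{s}
4\lambda^2s\le|\nabla s|^2\le4\Lambda^2s,\qquad
\Delta s=2(\Lambda^2+\lambda^2)\le4\Lambda^2 .
\end{equation}
Both lemmas come from \eqref{s}.

\begin{lemma}\label{harnack}
Let $f$ be harmonic in $\U$, with $\Lambda\le K\lambda$ and
$0<\rho\le|f-p|\le R$. Then
\[
|f(z)-p|-\rho\ge\frac{\rho}{K^2R}\,\frac{1-|z|}{1+|z|}\,
\bigl(|f(0)-p|-\rho\bigr),\qquad z\in\U .
\]
\end{lemma}

\begin{proof}
With $\beta=K^2/2$, \eqref{s} gives
\[
\Delta s^{-\beta}
=\beta s^{-\beta-2}\bigl((\beta+1)|\nabla s|^2-s\Delta s\bigr)
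\ge2\beta s^{-\beta-1}\bigl((K^2+1)\lambda^2-\Lambda^2\bigr)\ge0 .
\]
Put $q=|f-p|/\rho$. Then $u=1-q^{-K^2}$ is superharmonic, and since
$1\le q\le R/\rho$,
\[
0\le\frac\rho R\,(q-1)\le1-q^{-1}\le u\le K^2(q-1).
\]
Let $|z|<r<1$. The function $u$ dominates its Poisson integral over
$|\zeta|=r$, so
\begin{equation}\label{poisson}
u(z)\ge\frac{r-|z|}{r+|z|}\int_0^{2\pi}u(re^{i\theta})\frac{d\theta}{2\pi}
\ge\frac{r-|z|}{r+|z|}\,\frac\rho R\,\bigl(q(0)-1\bigr).
\end{equation}
In the last step we used that $q$, the modulus of a harmonic function,
has mean value at least $q(0)$. Now use $u(z)\le K^2(q(z)-1)$ and let
$r\to1$.
\end{proof}

From now on $d(w)=\dist(w,\partial\Omega)$.

\begin{lemma}\label{koebe}
Let $f$ be a $K$-quasiconformal harmonic mapping of $\U$ onto a bounded
domain $\Omega$. Then
\[
d(f(z))\le K(1-|z|^2)\lambda(z),\qquad z\in\U .
\]
\end{lemma}

\begin{proof}
Fix $z_0\in\U$, take $p=f(z_0)$, and let $0<r<d(p)$. Since $f$ is a
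homeomorphism, $\{s\le r^2\}$ is a compact subset of $\U$. Hence
\[
Q=\frac{r^2-s}{(1-|z|^2)\,|f_z|}
\]
attains a positive maximum over $\U$ at some point $z_*$. At that
point, by \eqref{s} and the harmonicity of $\log|f_z|$,
\begin{align*}
0\ge\Delta\log Q
&=\frac4{(1-|z|^2)^2}-\frac{(r^2-s)\Delta s+|\nabla s|^2}{(r^2-s)^2}\\
&\ge\frac4{(1-|z|^2)^2}-\frac{4r^2\Lambda^2}{(r^2-s)^2}.
\end{align*}
Thus $Q(z_*)\le r\Lambda(z_*)/|f_z(z_*)|\le(1+k)r$. As
$Q(z_0)\le Q(z_*)$ and $s(z_0)=0$, we obtain
\[
r\le(1+k)(1-|z_0|^2)|f_z(z_0)|\le K(1-|z_0|^2)\lambda(z_0).
\]
Let $r\to d(p)$.
\end{proof}

\section{The proof of the main theorem}

\begin{proof}[Proof of \eqref{explicit}]
Fix $z\in\U$ and let $\xi\in\partial\Omega$ be nearest to $f(z)$. Take
a disk $D(p,\rho)$ disjoint from $\Omega$ with $|\xi-p|=\rho$. Then
$\rho\le|f-p|\le R:=\rho+\diam\Omega$. The triangle inequality gives
$|f(z)-p|-\rho\le d(f(z))$. Also $|a-p|-\rho\ge d(a)$, because
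$D(a,d(a))$ and $D(p,\rho)$ are disjoint. By Lemma~\ref{koebe} and then
Lemma~\ref{harnack},
\[
\lambda(z)\ge\frac{d(f(z))}{K(1-|z|^2)}
\ge\frac{\rho\,d(a)}{K^3R\,(1+|z|)^2}\ge m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{colip}]
What remains is routine geometry. A $C^{1,1}$ Jordan curve is locally a
graph, uniformly by compactness. So there is $\delta=\delta(\Omega)>0$
such that, after a rigid motion taking any given $\xi\in\partial\Omega$
to $0$,
\begin{equation}\label{graph}
\Omega\cap S=\{x+iy\in S:y>\psi(x)\},\qquad
|\psi(x)|\le\frac{x^2}{2\delta},
\end{equation}
where $S=(-\delta,\delta)^2$. The disk $D(-i\delta/2,\delta/2)$ lies in
$S$ and its points satisfy $y<-x^2/\delta$, so it misses $\Omega$. Hence
\eqref{explicit} holds with $\rho=\delta/2$, and
$|\nabla f^{-1}|\le1/m$ in $\Omega$.

Let $w_j=f(z_j)$ and $\ell=|w_1-w_2|$. If $\ell\ge\delta$, then
$|z_1-z_2|\le2\le2\ell/\delta$. If $\ell<\delta$, then $w_1$ and $w_2$
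can be joined in $\Omega$ by a path of length at most $4\ell$. This is
clear if $[w_1,w_2]\subset\Omega$. Otherwise use \eqref{graph} at a
boundary point on this segment, so that $|w_1|+|w_2|=\ell$. Go straight
up from $w_1$ to the line $y=\ell$, along this line, and straight down
to $w_2$. This path has length at most $4\ell$, and it stays in
$\Omega$ since $\psi(x)<\ell$ for $|x|\le\ell$. Integrating along it
gives $|z_1-z_2|\le4\ell/m$. So \eqref{colip} holds with
$c=\max\{1,\,2/\delta,\,4/m\}$, and Theorem~\ref{main} is proved.
\end{proof}

\begin{remark}
A change of barrier also gives the theorem of Bo\v zin and Mateljevi\'c
\cite{BM}. Let $\partial\Omega\in C^{1,\alpha}$, $0<\alpha<1$, and let
$B$ and $C$ denote constants depending only on $K$, $\alpha$ and
$\Omega$. Now \eqref{graph} holds with
$|\psi(x)|\le\delta^{-\alpha}|x|^{1+\alpha}$. In these coordinates the
convex function
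\[
\varphi(w)=\operatorname{Im}w+2\delta^{-\alpha}|w|^{1+\alpha}
\]
satisfies $\delta^{-\alpha}|w|^{1+\alpha}\le\varphi(w)\le C|w|$ on all
of $\Omega$; outside $S$ the lower bound follows from $|w|\ge\delta$.
Hence $\Delta\varphi\le C|w|^{\alpha-1}\le C\varphi^{\alpha-1}$ in
$\Omega$. Since $\varphi(-i4^{-1/\alpha}\delta)<0$, convexity gives
$|\nabla\varphi|\ge1/C$ in $\Omega$. Therefore $t=\varphi\circ f$
satisfies
\[
0\le\Delta t\le\Lambda^2\,(\Delta\varphi)\circ f
\le Bt^{\alpha-1}|\nabla t|^2 .
\]
So $t$ is subharmonic, $u=\int_0^te^{-B\tau^\alpha/\alpha}\,d\tau$ is
superharmonic, and $t/C\le u\le t$. Arguing as in \eqref{poisson}, with
$\xi$ nearest to $f(z)$, we get
\[
d(f(z))\ge\frac{t(z)}C\ge\frac{1-|z|}{C}\,t(0)
\ge\frac{1-|z|}{C}\,d(a)^{1+\alpha},
\]
where $C$ changes at each step. Lemma~\ref{koebe} now bounds $\lambda$
from below, and the path argument above gives \eqref{colip}.
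\end{remark}

\end{document}
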